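# A short proof of the capacity-equivocation regions of the binary and Gaussian multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Poor determined the capacity-equivocation regions of a binary and a Gaussian multiple access channel with one common and one confidential message. We prove both theorems in full by one argument that quotes no coding theorem, no entropy power inequality and no form of Mrs. Gerber's lemma. The hardest step, in the Gaussian converse, reduces to the fact that a concave sequence vanishing at both ends is nonnegative.

## 1. The theorem

Logarithms are to base 2. Let $h_2$ be the binary entropy function, and put $a*b=a(1-b)+(1-a)b$ and $C(x)=\frac12\log(1+x)$.

Two users send $X=(X_1,X_2)$ over a memoryless channel. The destination receives $Y$, and user 2 overhears $Z$ (called $Y_2$ in [1]). There are two models.

* **Binary.** All symbols are bits, $Y=X_1X_2$, and $Z$ is $Y$ flipped with probability $p\in(0,\frac12]$.
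* **Gaussian.** $Y=X_1+X_2+\xi$ and $Z=X_1+X_2+\xi_2$, where the noises are independent centred Gaussians with variances $0<N<N_2$. Blocks of length $n$ must satisfy $\|X_1\|^2\le nP_1$ and $\|X_2\|^2\le nP_2$.

The messages $W_0,W_1$ are independent and uniform, with rates $R_0,R_1$. User 1 encodes $(W_0,W_1)$ and user 2 encodes $W_0$. Each may use private randomness. A nonnegative triple $(R_0,R_1,R_e)$ is *achievable* if there are codes of length $n\to\infty$ for which the destination decodes both messages with vanishing average error probability and
$$\liminf_n \tfrac1n H(W_1\mid Z,X_2,W_0)\ge R_e .$$
The *capacity-equivocation region* is the closure of the set of achievable triples.

Define functions $A,B,S$ of a parameter $\alpha$:

| | range of $\alpha$ | $A$ | $B$ | $S$ |
|---|---|---|---|---|
| binary | $[0,\frac12]$ | $h_2(\alpha)$ | $h_2(\alpha*p)-h_2(p)$ | $1$ |
| Gaussian | $[0,1]$ | $C\big(\frac{\alpha P_1}{N}\big)$ | $C\big(\frac{\alpha P_1}{N_2}\big)$ | $C\Big(\frac{P_1+P_2+2\sqrt{(1-\alpha)P_1P_2}}{N}\Big)$ |

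**Theorem** (Liang and Poor [1, Theorems 1 and 2]). *In both models, the capacity-equivocation region consists of the nonnegative triples that satisfy, for some $\alpha$,*
$$R_1\le A,\quad R_0+R_1\le S,\quad R_e\le R_1,\quad R_e\le A-B,\quad R_0+R_e\le S-B. \tag{1}$$

## 2. Earlier proofs and what is new

The only proof of the theorem that I know of is in [1] and its long version [2]. There, achievability is specialized from a finite-alphabet coding theorem for two confidential messages. The binary converse quotes Mrs. Gerber's lemma [3]. The Gaussian converse passes to single letters through auxiliary variables and then quotes the entropy power inequality (EPI).

Later work gives shortcuts for some of these steps. Random codes can be analysed with Jensen's inequality, as Yassaee, Aref and Gohari [4] do for decoding and Hou and Kramer [5] do for output statistics.

The main remaining cost is the EPI with one Gaussian summand. The short proofs of it that I know are of two kinds:

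* Some integrate along a Gaussian perturbation, using Fisher information, mean-square error or derivatives of mutual information [6, 7]. Guo, Wu, Shamai and Verdú [8] treat exactly this special case, using the I-MMSE formula and a single-crossing theorem.
* Rioul [9] constructs a Knothe transport map and makes a nonlinear change of variables.

The statements below are all known. The contribution is the proof, which is simpler in three ways.

1. **The Gaussian entropy inequality follows from the chain rule** (Lemma 1). The proof uses one linear change of variables and the fact that conditioning reduces entropy. It needs no derivative, transport map or smoothness of densities. It gives the conditional $n$-dimensional statement directly.
2. **The Gaussian converse works on whole blocks.** No single-letter auxiliary variables appear, and one completed square replaces the conditional-variance computations of [1]. Both converses then reduce to the same three bounds.
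3. **Achievability is proved directly for both channels at once.** One code construction covers all of (1), including the power constraints. It needs no typical sets, quantization or time sharing.

**Credit for ideas.** The concavity in Lemma 1 is Han's inequality [10] for exchangeable variables. Related results on partial sums of independent variables are those of Dembo, Kagan and Shepp [11] and Kamath and Nair [12]. The Gaussian case of the latter is a reformulation of Lemma 1 in dimension one. Courtade and Wang [13] apply Shearer's inequality to convolutions in a similar spirit. I have not seen the argument below given as a proof of the EPI with a Gaussian summand.

The proof of Lemma 2 follows the standard route of [3] and is included for completeness. Choosing $\alpha$ by matching an entropy follows Bergmans [14] and [1]. The code is the randomized superposition code of [15, 16], and the two Jensen steps in its analysis come from [4, 5].

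**Tools.** We use basic identities for entropy and mutual information, data processing, the inequalities of Fano, Jensen and Markov, and the law of large numbers. We also use the Gaussian maximum entropy bound: if $V\in\mathbb R^n$ and $\mathbb E\|V\|^2\le nv$, then
$$h(V)\le\gamma(v):=\tfrac n2\log(2\pi e v),$$
with equality for $V\sim\mathcal N(0,vI)$.

## 3. Two entropy inequalities

In both lemmas, $Q$ is an arbitrary random variable.

**Lemma 1.** *Let $Y\in\mathbb R^n$ have finite second moment, and suppose $h(Y|Q)=\gamma(a)$ with $a>0$. Let $G\sim\mathcal N(0,I)$ be independent of $(Q,Y)$. Then for all $b\ge0$,*
$$F(b):=h(Y+\sqrt b\,G\mid Q)\ge\gamma(a+b).$$

*Proof.* Fix an integer $m\ge1$. Let $G_1,\dots,G_m$ be i.i.d. $\mathcal N(0,maI)$, independent of $(Q,Y)$, and let $\bar G_k$ be the average of the first $k$. Recentre this sample so that its average is $Y$:
$$V_j=G_j-\bar G_m+Y .$$
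Put $f(0)=0$ and, for $1\le k\le m$,
$$f(k)=h(V_1,\dots,V_k\mid Q)-h(G_1,\dots,G_k).$$

To evaluate $f(k)$, apply to both tuples the invertible linear map that records the average and the differences from the first entry. Both tuples have the same differences $D=(G_j-G_1)_{2\le j\le k}$. These are jointly Gaussian with, and uncorrelated with, $\bar G_k$ and $\bar G_m$. Hence $D$ is independent of $(Q,Y,\bar G_k,\bar G_m)$. The Jacobian and $h(D)$ therefore cancel, leaving
$$f(k)=h(Y+\bar G_k-\bar G_m\mid Q)-h(\bar G_k)=F\big(\tfrac{ma}k-a\big)-\gamma\big(\tfrac{ma}k\big). \tag{2}$$
Here we used $\bar G_k-\bar G_m\sim\mathcal N\big(0,(\frac{ma}k-a)I\big)$. In particular, $f$ is finite and $f(m)=0$.

The $V_j$ are exchangeable given $Q$, so
$$h(V_{k+1}\mid V_1,\dots,V_k,Q)\le h(V_{k+1}\mid V_2,\dots,V_k,Q)=h(V_k\mid V_1,\dots,V_{k-1},Q).$$
Since $h(G_1,\dots,G_k)$ is linear in $k$, this says that $f$ is concave. As $f(0)=f(m)=0$, we get $f\ge0$.

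By (2), this proves the lemma for $b=a(m/k-1)$. These values are dense in $[0,\infty)$. The function $F$ is nondecreasing, because adding independent noise cannot reduce entropy. Approximating any $b$ from below finishes the proof. ∎

**Lemma 2.** *Let $Y\in\{0,1\}^n$ satisfy $H(Y|Q)=nh_2(\alpha)$. Form $Z$ by flipping each bit of $Y$ with probability $p$, independently of everything else. Then $H(Z|Q)\ge nh_2(\alpha*p)$.*

*Proof.* Define a continuous function $g$ on $[0,1]$ by $g(h_2(t))=h_2(t*p)$. This is consistent, since both sides are unchanged by $t\mapsto1-t$. For $0<t<\frac12$ and $s=\ln\frac{1-t}t$, differentiation gives
$$g'(h_2(t))=(1-2p)\frac{\psi(s)}s,\qquad \psi(s)=\ln\frac{(1-p)e^s+p}{pe^s+1-p}.$$
Now $\psi(0)=0$, and
$$\psi'(s)=\frac{1-2p}{p^2+(1-p)^2+2p(1-p)\cosh s}$$
is nonincreasing for $s>0$. Hence so is $\psi(s)/s$. Since $s$ decreases as $h_2(t)$ increases, $g$ is convex.

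Let $t_i=\Pr(Y_i=1\mid Q,Y_{<i})$. Given $(Q,Y_{<i})$, the bit $Z_i$ is independent of $Z_{<i}$. The chain rule and Jensen's inequality give
$$H(Z|Q)\ge\sum_i H(Z_i\mid Q,Y_{<i})=\sum_i\mathbb E\,g(h_2(t_i))\ge n\,g\big(\tfrac1nH(Y|Q)\big)=nh_2(\alpha*p).\qquad∎$$

## 4. The converse

The error probability involves only $Y$, and the equivocation only $Z$. In the Gaussian model we may therefore take $Z$ to be $Y$ plus independent Gaussian noise of variance $N_2-N$.

Put $Q=(W_0,X_2)$. In both models $W_1$ is independent of $Q$, and $(W_1,Q)\to X\to Y\to Z$ is a Markov chain. We first show that every code has an $\alpha$ with
$$I(X;Y|Q)=nA,\qquad I(X;Z|Q)\ge nB,\qquad I(X;Y)\le nS. \tag{3}$$

**Binary model.** Choose $\alpha$ with $H(Y|Q)=nh_2(\alpha)$. The three claims follow respectively from $H(Y|X)=0$, from Lemma 2 with $H(Z|X)=nh_2(p)$, and from $H(Y)\le n$.

**Gaussian model.** Write $\mathbb E\langle X_1,X_2\rangle=n\beta P_2$, taking $\beta=0$ if $P_2=0$. Expanding the square gives $\mathbb E\|X_1-\beta X_2\|^2\le n(P_1-\beta^2P_2)$. Since $Q$ determines $X_2$,
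$$\gamma(N)\le h(Y|Q)=h(X_1-\beta X_2+\xi\mid Q)\le\gamma(N+P_1-\beta^2P_2).$$
Thus $h(Y|Q)=\gamma(N+\alpha P_1)$ for some $\alpha\in[0,1]$ with $\beta^2P_2\le(1-\alpha)P_1$. Lemma 1 gives $h(Z|Q)\ge\gamma(N_2+\alpha P_1)$. Also,
$$h(Y)\le\gamma(N+P_1+P_2+2\beta P_2)\le\gamma\Big(N+P_1+P_2+2\sqrt{(1-\alpha)P_1P_2}\Big).$$
Subtracting the noise entropies $\gamma(N)$ and $\gamma(N_2)$ gives (3).

**Both models.** For an achievable triple, Fano's inequality gives $H(W_0,W_1|Y)=o(n)$. Hence, up to terms $o(n)$,
$$\begin{aligned}
nR_0&\le I(Q;Y)=I(X;Y)-I(X;Y|Q),\\
nR_1&\le I(W_1;Y|Q)\le I(X;Y|Q),\\
nR_e&\le I(W_1;Y|Z,Q)\le I(X;Y|Z,Q)=I(X;Y|Q)-I(X;Z|Q).
\end{aligned}$$
Clearly $R_e\le R_1$. Insert (3) and pass to a subsequence along which $\alpha$ converges. For the limiting $\alpha$,
$$R_0\le S-A,\qquad R_1\le A,\qquad R_e\le\min\{R_1,\,A-B\}. \tag{4}$$
The union of the sets (4) is closed, because $\alpha$ ranges over a compact interval. It therefore contains the capacity-equivocation region. Adding the bound on $R_0$ to $R_1\le A$ and to $R_e\le A-B$ gives (1). ∎

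## 5. Achievability

Suppose (1) holds, and put $R=\min\{A,S-R_0\}$. Then
$$R_1\le R,\qquad R_e\le\min\{R_1,R-B\}. \tag{5}$$
We pad $W_1$ with private randomness up to rate $R$, and back off by a factor $\theta\in(0,1)$.

**Input distribution.** Take independent $U,V$ as follows.

* Binary: $U\sim\mathrm{Bernoulli}(\frac12)$ and $V\sim\mathrm{Bernoulli}(\alpha)$, with $X_1=U\oplus V$ and $X_2=1$.
* Gaussian: $U,V\sim\mathcal N(0,1)$, with $X_1=\sqrt{\theta P_1}\,(\sqrt{1-\alpha}\,U+\sqrt\alpha\,V)$ and $X_2=\sqrt{\theta P_2}\,U$.

Let $A'=I(X;Y|U)$, $B'=I(X;Z|U)$ and $S'=I(X;Y)$. These equal $A,B,S$, except that the Gaussian powers are multiplied by $\theta$. Since $C(\theta x)>\theta C(x)$ for $x>0$, in both models
$$\theta R<A'\ \text{ if }R>0,\qquad \theta(R_0+R)<S'\ \text{ if }R_0>0,\qquad B'\le B. \tag{6}$$
From now on letters denote blocks, and $q$ denotes the $n$-fold product of this law, with its marginals and conditionals. In the binary model, read $h$ as discrete entropy.

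**The code.** Let $M_0,M_1,L$ be $2^{n\theta R_0}$, $2^{n\theta R_1}$, $2^{n\theta(R-R_1)}$, rounded up. Draw words $U(w_0)$, for $w_0\le M_0$, independently from $q(u)$. Given these, draw codewords $X(w_0,w_1,k)$, for $w_1\le M_1$ and $k\le L$, independently from $q(x|U(w_0))$. Call this collection of words $\mathcal C$.

User 1 picks $K$ uniformly from $\{1,\dots,L\}$, and the users send $X=X(W_0,W_1,K)$. User 2 can do its part because $X_2$ is a function of $U=U(W_0)$.

Averaged over $\mathcal C$, the tuple $(U,X,Y,Z)$ has law $q$. Condition on this tuple and on the sent index. Any other codeword $X'$ then has law $q(x|U)$ if its first index is $W_0$, and law $q(x)$ otherwise. Hence:

> $(\ast)$ The conditional mean of $q(Y|X')$ is $q(Y|U)$ in the first case and $q(Y)$ in the second. The same holds for $Z$.

**Reliability.** Decode the whole index $(w_0,w_1,k)$ by maximum likelihood. The success probability is the mean of the largest posterior probability, so it is at least the mean posterior probability of the sent index. By $(\ast)$ and the convexity of $1/x$, the latter satisfies
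$$\mathbb E\frac{q(Y|X)}{\sum_{w_0,w_1,k}q(Y|X(w_0,w_1,k))}\ge
\mathbb E\left[\Big(1+(M_1L-1)\frac{q(Y|U)}{q(Y|X)}+(M_0-1)M_1L\frac{q(Y)}{q(Y|X)}\Big)^{-1}\right].$$
By the law of large numbers, the two ratios on the right are $2^{-nA'+o(n)}$ and $2^{-nS'+o(n)}$ in probability. By (6), each of the two terms either is identically zero or tends to zero in probability. So the mean error probability tends to zero.

**Secrecy.** The pair $(W_0,\mathcal C)$ determines $U$. By $(\ast)$ and the concavity of the logarithm,
$$\begin{aligned}
I(W_1;Z\mid W_0,\mathcal C)&\le h(Z|U)-h(Z\mid W_0,W_1,\mathcal C)
=\mathbb E\log\frac{\sum_k q(Z|X(W_0,W_1,k))}{L\,q(Z|U)}\\
&\le\mathbb E\log\Big(1+\frac{q(Z|X)}{L\,q(Z|U)}\Big)
\le1+\mathbb E\Big(\log\frac{q(Z|X)}{q(Z|U)}-\log L\Big)^+ .
\end{aligned}$$
By the law of large numbers in $L^1$, the last expression is $n\big(B'-\theta(R-R_1)\big)^++o(n)$. Subtract it from $\log M_1$ and use $B'\le B$:
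$$H(W_1\mid Z,W_0,\mathcal C)\ge nr_\theta-o(n),\qquad r_\theta:=\big(\min\{\theta R_1,\ \theta R-B\}\big)^+ . \tag{7}$$
The left side is the mean equivocation, since $(W_0,\mathcal C)$ determines $X_2$.

**Power constraints.** In the Gaussian model, let each user send $0$ in place of any word that violates its constraint, and keep the same decoder. Let $T$ be the indicator that a replacement occurs, and let $\tilde Z$ be the new output at user 2. Since $\theta<1$, the law of large numbers gives $\Pr(T=1)\to0$. So the mean error probability still vanishes. Moreover $\tilde Z=Z$ when $T=0$, so
$$H(W_1\mid Z,W_0,\mathcal C)\le1+H(W_1\mid Z,W_0,\mathcal C,T)\le1+\Pr(T=1)\log M_1+H(W_1\mid\tilde Z,W_0,\mathcal C).$$
Thus (7) still holds.

**Choosing a codebook.** Let $\varepsilon_n\to0$ be the mean error probability. Codebooks with error probability above $\sqrt{\varepsilon_n}$ have total probability at most $\sqrt{\varepsilon_n}$, so they contribute $o(n)$ to the mean equivocation. Some remaining codebook therefore has equivocation at least $nr_\theta-o(n)$.

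Hence $(\theta R_0,\theta R_1,\min\{R_e,r_\theta\})$ is achievable. By (5), this triple tends to $(R_0,R_1,R_e)$ as $\theta\to1$. The theorem is proved. ∎

## 6. The secrecy capacity

Setting $R_e=R_1$ in (1) gives the secrecy capacity regions in the two corollaries of [1].

The proof also shows that (4) describes the same region as (1). The function $A-B$ is nondecreasing in $\alpha$. In the binary model its derivative is $h_2'(\alpha)-(1-2p)h_2'(\alpha*p)\ge0$, and in the Gaussian model this follows from $N<N_2$. So the secrecy capacity at common rate $R_0$ is $A-B$, evaluated at the largest $\alpha$ with $R_0\le S-A$. These are the formulas for $C_s(R_0)$ in [1].
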